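\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\bf R}}
\newcommand{\cco}{\overline{\rm co}}
\begin{document}

\title{Deviations, Averaging, and Robust Surplus Extraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives short proofs of the main results of Lopomo, Rigotti, and Shannon (2022a) on surplus extraction when each type has a set of beliefs. We build each contract by repeatedly betting against any other type who would profit from it. If this never ends, averaging the beliefs encountered shows that convex independence fails. The argument rests on one inequality, borrowed from the analysis of the perceptron, and calls on no separation or duality theorem. We also show that convex independence is necessary for full extraction, which closes the gap between the two conditions in the original paper. That neither full extraction nor its failure is generic follows from two explicit open sets of beliefs.
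\end{abstract}

\section{Introduction}

This paper revisits the robust surplus extraction problem of Lopomo, Rigotti, and Shannon (2022a), henceforth LRS. Each of finitely many types has a rent and a set of possible beliefs. A designer seeks state-contingent charges that collect the rents, subject to participation and incentive constraints at every one of these beliefs. LRS prove that this can be done under a set-valued form of the convex independence condition of Cr\'emer and McLean (1988), and cannot be done under a condition they call convex dependence (their Theorems 1--3). They then prove that neither case is generic (their Theorem 6).\footnote{Theorem numbers refer to the arXiv versions of the papers cited.} We reprove all four theorems, with no added assumptions.

The known proof of extraction invokes the separating hyperplane theorem, normalizes the separating vector, and multiplies it by a number exceeding a supremum of ratios. The difficulty lies in the first step: with two types, the extraction theorem is itself the strict separation theorem for compact convex sets. We replace these steps by one rule. Whenever another type profits from the contract meant for type $t$, add to the contract the difference between that type's belief and a belief of $t$. The violated incentive constraint is precisely the inequality that keeps the sum of $k$ such differences of order $\sqrt{k}$. If violations never cease, the average difference thus tends to zero, contradicting convex independence. This is the entire proof. It is shorter than the original even before a proof of separation is added to the latter.

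The known proof of the genericity theorem surrounds a convexly independent family of beliefs by small balls. It also uses the fact that a convex set close to one containing a ball must contain a smaller ball, whose usual proof is another separation argument. We instead write down two open sets by inequalities on the probabilities of single states. On the first, a bet on one state extracts the surplus. On the second, extraction is ruled out by looking at the highest and lowest payments in a contract.

Our argument draws on two strands of earlier work. The first concerns extraction, and starts with Cr\'emer and McLean (1985, 1988) and McAfee and Reny (1992). The model, the conditions on beliefs, and the pricing of a side bet at the least favorable belief of its intended type are all taken from LRS. Lopomo, Rigotti, and Shannon (2022b) give two further proofs of the McAfee--Reny theorem, both based on separation, and use separation and scaling for the finite case. Our proof of necessity is the standard one for single beliefs, as in their Theorem 3. We only observe that it applies to sets as well.

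The second strand concerns learning. Our rule is the perceptron update of Rosenblatt (1958), and the growth estimate is that of Block (1962) and Novikoff (1962); a similar computation appears in Blackwell (1956). Closest in technique are Moran, Nachum, Panasoff, and Yehudayoff (2018), who use the perceptron to prove a sparse separation theorem. The estimate is therefore not new. What we add is that it can be run directly on contracts, with incentive constraints as the stopping test, so that no hyperplane has to be found first and converted afterwards.

Section 2 contains the definitions and section 3 an example. Section 4 characterizes full extraction, section 5 treats genericity, and section 6 records some by-products of the proofs.

\section{Set-up and Preliminaries}

We begin with the model of LRS. The set of states $S$ and the set of types $T$ are finite, with $|T|\geq 2$. Type $t$ has a rent $v(t)\in\R$ and a nonempty, closed, convex set of beliefs $\Pi(t)$ in the probability simplex $\Delta(S)$. A contract $c\in\R^S$ lists the agent's payment in each state, so under belief $\pi$ it leaves type $t$ the surplus $v(t)-\pi\cdot c$. We write $s,t$ for types and $\omega$ for states, and identify numbers with constant vectors. Norms are Euclidean; thus $\|\rho-\pi\|^2\leq\|\rho\|^2+\|\pi\|^2\leq 2$ for $\rho,\pi\in\Delta(S)$.

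\begin{definition}
Given $v:T\to\R$, a contract $c$ \emph{extracts from} $t$ if
\begin{align}
\max_{\pi\in\Pi(t)}\pi\cdot c&=v(t), \label{own}\\
\rho\cdot c&\geq v(s)\quad\forall\rho\in\Pi(s),\ \forall s\neq t. \label{others}
\end{align}
\emph{Full extraction} holds if for every $v$ and $t$ some contract $c(t)$ extracts from $t$. \emph{Weak full extraction} holds if for every $v$ such contracts exist once each $\Pi(t)$ is replaced by a suitable one-point subset.
\end{definition}

These are Definitions 1 and 2 of LRS, with the constraints grouped by contract rather than by type. To state their conditions on beliefs, let
\[
K(t)=\cco\Big(\bigcup_{s\neq t}\Pi(s)\Big)
\]
be the closed convex hull of the beliefs of the types other than $t$.

\begin{definition}
\emph{Convex independence} means that $\Pi(t)\cap K(t)=\emptyset$ for all $t$. \emph{Weak convex independence} means that this is true once each $\Pi(t)$ is replaced by a suitable one-point subset. \emph{Convex dependence} means that $K(t)\subseteq\Pi(t)$ for some $t$.
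\end{definition}

\section{Leading Example}

A two-type example shows the rule at work. Let $S=T=\{1,2\}$, $v(1)=0$, $v(2)=1$, and $\Pi(t)=\{\pi\in\Delta(S):\pi_t\geq 1-\varepsilon\}$, where $0\leq\varepsilon\leq 1/2$. The constant contract $1$ extracts from type 2. The constant contract $0$ does not extract from type 1, because type 2 profits from it.

Take the beliefs $\pi=(1-\varepsilon,\varepsilon)$ of type 1 and $\rho=(\varepsilon,1-\varepsilon)$ of type 2. The bet $\rho-\pi$ charges more in the state that type 2 finds more likely. Adding it $k$ times gives $z=k(\rho-\pi)$, and the contract $c=z-\pi\cdot z$ satisfies (\ref{own}) for type 1. Its lowest expected cost for type 2 is
\[
(\rho-\pi)\cdot z=2k(1-2\varepsilon)^2.
\]
For $\varepsilon=1/4$, two rounds deter type 2 and yield $c=(-1/2,3/2)$. The process goes on forever only when $\varepsilon=1/2$, that is, when the two sets of beliefs meet. In general the relevant beliefs change from round to round, and we take their averages.

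\section{Surplus Extraction}

We now apply the same rule to arbitrary sets of beliefs.

\begin{theorem}\label{main}
Full extraction holds if and only if beliefs satisfy convex independence.
\end{theorem}

\begin{proof}
Suppose that for some $v$ and $t$ no contract extracts from $t$. Let $M=\max_s v(s)-v(t)$ and $z^0=0$. Given $z^k$, let $\pi^k$ maximize $\pi\cdot z^k$ over $\Pi(t)$. The contract
\[
v(t)+z^k-\pi^k\cdot z^k
\]
satisfies (\ref{own}), so it violates (\ref{others}). Hence $(\rho^k-\pi^k)\cdot z^k<M$ for some belief $\rho^k$ of another type. Set $z^{k+1}=z^k+\rho^k-\pi^k$. Then
\begin{equation}\label{growth}
\|z^{k+1}\|^2-\|z^k\|^2=2(\rho^k-\pi^k)\cdot z^k+\|\rho^k-\pi^k\|^2\leq 2M+2.
\end{equation}
Thus $\|z^k\|^2\leq(2M+2)k$, and
\[
\frac1k\sum_{j<k}\rho^j-\frac1k\sum_{j<k}\pi^j=\frac{z^k}{k}\longrightarrow 0.
\]
The first average lies in $K(t)$ and the second in $\Pi(t)$. These sets are compact, so they meet, and convex independence fails.

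Conversely, suppose full extraction holds. Given $t$, take $v(t)=0$ and $v(s)=1$ for $s\neq t$. A contract that extracts from $t$ has expected cost at most $0$ on $\Pi(t)$, and at least $1$ on every other $\Pi(s)$, hence on $K(t)$. So $\Pi(t)\cap K(t)=\emptyset$.
\end{proof}

The ``if'' part is Theorem 2 of LRS. Their Theorems 1 and 3 need no separate construction.

\begin{corollary}
Weak convex independence implies weak full extraction. Convex dependence rules out full extraction.
\end{corollary}

\begin{proof}
For the first claim, apply Theorem \ref{main} to the convexly independent one-point subsets. For the second, $K(t)\subseteq\Pi(t)$ gives $\Pi(t)\cap K(t)=K(t)\neq\emptyset$, so Theorem \ref{main} applies again.
\end{proof}

\section{Genericity of Full Extraction}

Next we ask how common the two conditions are. Let ${\cal B}$ be the space of nonempty closed convex subsets of $\Delta(S)$, with the Hausdorff metric. Let ${\cal I}$ and ${\cal D}$ be the sets of profiles in ${\cal B}^T$ that satisfy convex independence and convex dependence, respectively. These sets are disjoint.

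LRS consider two meanings of ``generic'': residual, and relatively prevalent in the sense of Anderson and Zame (2001). As in their proof, all that matters about either is that a generic set is dense.\footnote{The space ${\cal B}^T$ is compact metric by Blaschke's selection theorem, so residual sets are dense by Baire's theorem. Support functions identify ${\cal B}^T$ with a compact convex subset of a Banach space. Anderson and Zame (2001) show that no nonempty relatively open subset of a completely metrizable convex set is shy in it. A prevalent set is the complement of a shy set, and subsets of shy sets are shy, so prevalent sets are dense.}

\begin{theorem}\label{generic}
Suppose $|S|\geq|T|$. Then ${\cal I}$ and ${\cal D}$ both have nonempty interior in ${\cal B}^T$. Hence none of ${\cal I}$, ${\cal D}$, and their complements is residual or relatively prevalent. In particular, neither full extraction nor its failure is generic.
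\end{theorem}

\begin{proof}
Identify $T$ with a subset of $S$, and fix $t_0\in T$ and $0<\eta<1/|S|$. Define two sets of profiles by the conditions
\begin{align*}
{\cal U}:&\quad \min_{\pi\in\Pi(t)}\pi_t>1/2\quad\forall t;\\
{\cal V}:&\quad \max_{\pi\in\Pi(t_0)}\pi_\omega>1-\eta
\ \mbox{ and }\ \min_{\rho\in\Pi(s)}\rho_\omega>\eta\quad\forall\omega,\ \forall s\neq t_0.
\end{align*}
Both are open, since these maxima and minima are 1-Lipschitz in the Hausdorff metric. Both are nonempty: for ${\cal U}$ give each type $t$ the point mass at $t$, and for ${\cal V}$ give $t_0$ all of $\Delta(S)$ and every other type the uniform belief.

On ${\cal U}$, every belief of a type $s\neq t$ gives state $t$ probability below $1/2$. So $K(t)\subseteq\{\rho:\rho_t\leq 1/2\}$, which misses $\Pi(t)$. Thus ${\cal U}\subseteq{\cal I}$.

On ${\cal V}$, take any belief $\rho$ of a type $s\neq t_0$ and any contract $c$. The belief $\rho$ puts weight at least $\eta$ on the lowest payment, while some belief of $t_0$ puts weight at least $1-\eta$ on the highest. Therefore
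\begin{equation}\label{sandwich}
\rho\cdot c\ \leq\ (1-\eta)\max_\omega c_\omega+\eta\min_\omega c_\omega\ \leq\ \max_{\pi\in\Pi(t_0)}\pi\cdot c.
\end{equation}
So if $v(s)>v(t_0)$, no contract extracts from $t_0$, even in the two-type problem with belief sets $\Pi(t_0)$ and $\{\rho\}$. Theorem \ref{main} applied to that problem gives $\rho\in\Pi(t_0)$. As $\Pi(t_0)$ is closed and convex, $K(t_0)\subseteq\Pi(t_0)$. Thus ${\cal V}\subseteq{\cal D}$.

Each of the four sets in the statement misses ${\cal U}$ or ${\cal V}$, and so is not dense. By Theorem \ref{main}, full extraction holds exactly on ${\cal I}$.
\end{proof}

This contains Theorem 6 of LRS. The conclusion about full extraction does not even require Theorem \ref{main}. On ${\cal V}$, extraction fails by (\ref{sandwich}). On ${\cal U}$, let $a=\min_{\pi\in\Pi(t)}\pi_t$, let $e_t$ be the indicator of state $t$, and let $M=\max_s v(s)-v(t)$. The contract
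\[
v(t)+M\,\frac{a-e_t}{a-1/2}
\]
satisfies (\ref{own}), and costs at least $v(t)+M$ under any belief $\rho$ with $\rho_t\leq 1/2$. So it extracts from $t$.

\section{Discussion and Extensions}

We end with three remarks on the proofs.

First, the proof of Theorem \ref{main} is constructive. Under convex independence, the least distance $\delta$ between a point of $\Pi(t)$ and a point of $K(t)$ is positive. If the rule makes $k\geq1$ updates, then by (\ref{growth})
\[
k^2\delta^2\leq\|z^k\|^2\leq(2M+2)k.
\]
It therefore reaches a contract that extracts from $t$ within $(2M+2)/\delta^2$ updates. Each round asks only for the highest or lowest expected cost of a given contract for each type. The designer never has to compute $K(t)$.

Second, we justify the claim that the two-type case is the strict separation theorem. Any two disjoint nonempty compact convex sets in $\R^n$ can be carried into a simplex with $n+1$ vertices by an injective affine map. Regard their images as the beliefs of two types with rents $0$ and $1$. A contract that extracts from the first type gives an affine function that is at most $0$ on one set and at least $1$ on the other. Every proof of Theorem \ref{main} must thus either quote a result of this strength or do the corresponding work. Here that work is the single line (\ref{growth}).

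Finally, Theorem \ref{generic} remains true for any number of types as soon as $|S|\geq 3$. The assumption $|S|\geq|T|$ was used only for ${\cal U}$. When $|S|\geq3$, choose distinct beliefs $p(t)$, $t\in T$, on a small circle in $\Delta(S)$ centered at the uniform belief. They have equal norms, so $p(s)\cdot p(t)<p(t)\cdot p(t)$ for $s\neq t$. Redefine ${\cal U}$ by
\[
\max_{\rho\in\Pi(s)}\rho\cdot p(t)<\min_{\pi\in\Pi(t)}\pi\cdot p(t)\quad\forall t,\ \forall s\neq t.
\]
This set is open and contains the profile of singletons $\{p(t)\}$. It lies in ${\cal I}$, because the inequalities place $K(t)$ in a closed half-space that misses $\Pi(t)$.

\begin{thebibliography}{99}

\bibitem{AZ} Anderson, R. M., and W. R. Zame (2001): ``Genericity with Infinitely Many Parameters,'' \emph{Advances in Theoretical Economics}, 1, Article 1.

\bibitem{Bla} Blackwell, D. (1956): ``An Analog of the Minimax Theorem for Vector Payoffs,'' \emph{Pacific Journal of Mathematics}, 6, 1--8.

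\bibitem{Blo} Block, H. D. (1962): ``The Perceptron: A Model for Brain Functioning. I,'' \emph{Reviews of Modern Physics}, 34, 123--135.

\bibitem{CM85} Cr\'emer, J., and R. P. McLean (1985): ``Optimal Selling Strategies under Uncertainty for a Discriminating Monopolist when Demands Are Interdependent,'' \emph{Econometrica}, 53, 345--361.

\bibitem{CM88} Cr\'emer, J., and R. P. McLean (1988): ``Full Extraction of the Surplus in Bayesian and Dominant Strategy Auctions,'' \emph{Econometrica}, 56, 1247--1257.

\bibitem{LRSa} Lopomo, G., L. Rigotti, and C. Shannon (2022a): ``Uncertainty and Robustness of Surplus Extraction,'' \emph{Journal of Economic Theory}, article 105088; arXiv:1811.01320.

\bibitem{LRSb} Lopomo, G., L. Rigotti, and C. Shannon (2022b): ``Detectability, Duality, and Surplus Extraction,'' \emph{Journal of Economic Theory}, article 105465; arXiv:1905.12788.

\bibitem{MR} McAfee, R. P., and P. J. Reny (1992): ``Correlated Information and Mechanism Design,'' \emph{Econometrica}, 60, 395--421.

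\bibitem{MNPY} Moran, S., I. Nachum, I. Panasoff, and A. Yehudayoff (2018): ``On the Perceptron's Compression,'' arXiv:1806.05403.

\bibitem{Nov} Novikoff, A. B. J. (1962): ``On Convergence Proofs on Perceptrons,'' \emph{Proceedings of the Symposium on the Mathematical Theory of Automata}, 12, 615--622.

\bibitem{Ros} Rosenblatt, F. (1958): ``The Perceptron: A Probabilistic Model for Information Storage and Organization in the Brain,'' \emph{Psychological Review}, 65, 386--408.

\end{thebibliography}
\end{document}
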